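\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp results on critical intermittency]{Sharp thresholds and mixing rates for critically intermittent random interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random compositions of interval maps in which a superattracting fixed point of some of the maps is sent to the boundary by the others. Homburg, Kalle, Ruziboev, Verbitskiy and Zeegers showed that, if every map expands at the boundary, the absolutely continuous stationary measure is finite exactly when $\sum_b p_b\ell_b<1$, where the $\ell_b$ are the orders at the fixed point and the $p_b$ are the corresponding probabilities. We remove the expansion hypothesis. With $\chi$ the smallest Lyapunov exponent at the boundary, a conservative absolutely continuous stationary measure exists if and only if $\chi\ge0$, and a finite one if and only if $\chi>0$ and $\sum_b p_b\ell_b<1$. In terms of the root $\alpha$ of $\sum_b p_b\ell_b^\alpha=1$ we find the order of the density and the optimal bound on the measure of small sets, and we prove that correlations decay at the exact rate $n^{1-\alpha}$. For the logistic maps $2x(1-x)$ and $4x(1-x)$ this rate carries a non-constant log-periodic factor.
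\end{abstract}

\maketitle

\section{Introduction}

The orbits of an intermittent system switch between chaotic bursts and long, almost stationary stretches. The classical model goes back to Pomeau and Manneville \cite{PM} and is an expanding interval map with a neutral fixed point. For such maps it is known when the absolutely continuous invariant measure is finite, how its density blows up \cite{Tha}, and at which exact rate correlations decay \cite{You,Sar,Gou}.

\medskip
\emph{Critical intermittency} is a different mechanism, found in random systems in \cite{AGH,HPR}. The basic example is the i.i.d.\ composition of $T_2(x)=2x(1-x)$ and $T_4(x)=4x(1-x)$. A run of $T_2$'s brings an orbit superexponentially close to $\frac12$. The next $T_4$ sends it close to the boundary, which it leaves only at an exponential rate. Homburg, Kalle, Ruziboev, Verbitskiy and Zeegers \cite{HKRVZ} found the threshold between finite and infinite stationary measures for a large family of such systems. They asked whether expansion at the boundary is needed only on average, what the mixing rate is, and to which spaces $L^q$ the density belongs when no map is superattracting. Kalle and Zeegers \cite{KZ} obtained polynomial bounds on correlations for an explicit modified family with a linear right branch. Their upper and lower exponents differ in general. Zeegers \cite{Zee} treated a variant with an attracting and a neutral fixed point.

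\medskip
In this article we answer these three questions. The setting is as follows. Fix $c\in(0,1)$ and put $I_0=(0,c)$, $I_1=(c,1)$ and $X=I_0\cup I_1$. We write $a\asymp b$ if $a/b$ lies between two positive constants, and $a\sim b$ if $a/b\to1$. A map $T_g:[0,1]\to[0,1]$ is \emph{good} if
\begin{itemize}
\item[(G1)] it maps each of $I_0,I_1$ diffeomorphically onto $(0,1)$, and $T_g(c)\in\{0,1\}$;
\item[(G2)] on $[0,c)$ and on $(c,1]$ it is $C^3$, with non-zero derivative and non-positive Schwarzian derivative;
\item[(G3)] $|DT_g(x)|\asymp|x-c|^{r_g-1}$ on $X$ for some $r_g\ge1$.
\end{itemize}
A map $T_b:[0,1]\to[0,1]$ is \emph{bad} if
\begin{itemize}
\item[(B1)] it is continuous, fixes $c$, and maps each of $I_0,I_1$ diffeomorphically onto $I_0$ or $I_1$;
\item[(B2)] it satisfies (G2);
\item[(B3)] $|DT_b(x)|\asymp|x-c|^{\ell_b-1}$ on $X$ for some $\ell_b\ge1$.
\end{itemize}
These are the conditions of \cite{HKRVZ}, with $\ell_b=1$ allowed and without their conditions (G4) and (B4), which require $|DT(0)|,|DT(1)|>1$ for every map.

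\medskip
Let $\{T_j\}_{j\in\Sigma}$ be a finite family of such maps. We assume that the sets $\Sigma_G$ and $\Sigma_B$ of good and bad indices are both non-empty. Let $(p_j)_{j\in\Sigma}$ be a positive probability vector, $\PP$ the associated Bernoulli measure on $\Omega=\Sigma^{\mathbb N}$, and $\sigma$ the shift. The random system is the skew product
\[F(\omega,x)=(\sigma\omega,T_{\omega_1}(x)),\]
and we write $T^n_\omega=T_{\omega_n}\circ\dots\circ T_{\omega_1}$. An \emph{acs measure} is a non-zero $\sigma$-finite measure $\mu$ on $[0,1]$ that is absolutely continuous with respect to Lebesgue measure $\lambda$ and satisfies $\mu=\sum_jp_j\,\mu\circ T_j^{-1}$. Put
\[\theta=\sum_{b\in\Sigma_B}p_b\ell_b,\qquad \ell_{\max}=\max_b\ell_b,\qquad r_{\max}=\max_gr_g.\]
Our starting point is the following result.

\begin{theorem}[\cite{HKRVZ}]\label{t:old}
Suppose that $|DT_j(0)|,|DT_j(1)|>1$ for all $j$. Then there is an acs measure $\mu$, unique up to a scalar, and it is finite if and only if $\theta<1$. If $\theta<1$ and all $\ell_b>1$, then
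\[\mu(A)\le C\log^{-\varkappa}\frac1{\lambda(A)},\qquad\text{where }\varkappa=\frac{\log(1/\theta)}{1+\log\ell_{\max}}.\]
\end{theorem}

Every $T_j$ maps $\{0,1\}$ into itself. The Lyapunov exponents at the boundary are
\[\chi_i=\lim_{n\to\infty}\frac1n\int\log|DT^n_\omega(i)|\,d\PP(\omega)\quad(i=0,1),\qquad \chi=\min\{\chi_0,\chi_1\}.\]
Our first two results hold for every family as above.

\begin{theorem}\label{t:exist}\leavevmode
\begin{enumerate}
\item If $\chi\ge0$, there is an acs measure $\mu$, unique up to a scalar. The measure $\PP\times\mu$ is conservative and ergodic. The density $h=\frac{d\mu}{d\lambda}$ is bounded away from zero and locally Lipschitz on $X$.
\item If $\chi<0$, then $\dist(T^n_\omega(x),\{0,1\})\to0$ for $\PP\times\lambda$-almost every $(\omega,x)$. In particular there is no conservative acs measure.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:finite}
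There is a finite acs measure if and only if $\chi>0$ and $\theta<1$.
\end{theorem}

For example, choose $2x(1-x)$ with probability $p$, and otherwise the map that is symmetric about $\frac12$ and equals $ax/(1-(2-a)x)$ on $[0,\frac12]$, where $\frac12<a<1$. Both maps have an attracting fixed point. Nevertheless a finite acs measure exists exactly when $\frac{\log(1/a)}{\log(2/a)}<p<\frac12$.

\medskip
We normalise $\mu$ to be a probability measure whenever it is finite. If $\ell_{\max}>1$, let $\alpha>0$ be the unique solution of
\begin{equation}\label{e:alpha}
\sum_{b\in\Sigma_B}p_b\ell_b^{\alpha}=1.
\end{equation}
Then $\alpha>1$ if and only if $\theta<1$. We call a function $M$ \emph{of type $\beta$} if $M(u)\sim\Phi(u)u^{-\beta}$ as $u\to\infty$, where $\Phi:(0,\infty)\to(0,\infty)$ is continuous and $\Phi(\ell_bu)=\Phi(u)$ for all $u$ and $b$. The \emph{profile} $\Phi$ is bounded away from $0$ and $\infty$. It is constant if the numbers $\log\ell_b$ generate a dense subgroup of $\mathbb R$.

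Put $\delta(x)=\dist(x,\{0,c,1\})$. An endpoint $i\in\{0,1\}$ is \emph{transient} if $1-i$ is a common fixed point of the maps and $i$ is not. Otherwise it is \emph{recurrent}. At least one endpoint is recurrent.

\begin{theorem}\label{t:sharp}
Suppose that $\chi>0$ and $\ell_{\max}>1$.
\begin{enumerate}
\item The function $u\mapsto\mu\big((c-e^{-u},c+e^{-u})\big)$ is of type $\alpha$.
\item There is a constant $C$ such that
\[h(x)\le\frac{C}{\delta(x)\log^{\alpha}(1/\delta(x))}\qquad\text{for all }x\in X.\]
The reverse inequality holds, with another constant, near each recurrent endpoint.
\item If $\theta<1$, then $u\mapsto\sup\{\mu(A):\lambda(A)\le e^{-u}\}$ is of type $\alpha-1$.
\end{enumerate}
\end{theorem}

So the optimal exponent in Theorem~\ref{t:old} is $\alpha-1$. It always exceeds $\varkappa$, since \eqref{e:alpha} gives $1\le\theta\ell_{\max}^{\alpha-1}$.

\medskip
Give $\Omega\times[0,1]$ the metric $2^{-\min\{k:\,\omega_k\ne\omega'_k\}}+|x-x'|$. With $m=\PP\times\mu$, write
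\[\Cor_n(f,v)=\int f\circ F^n\cdot v\,dm-\int f\,dm\int v\,dm.\]

\begin{theorem}\label{t:cor}
Suppose that $\chi>0$, $\ell_{\max}>1$ and $\theta<1$. Let $f$ be bounded and measurable and let $v$ be H\"older continuous. Then $\Cor_n(f,v)=O(n^{1-\alpha})$. If $f$ and $v$ vanish outside a compact subset of $\Omega\times X$, then
\[\Cor_n(f,v)=\Big(\int f\,dm\int v\,dm+o(1)\Big)\Theta(n),\]
where $\Theta(n)=\mu([0,e^{-\chi_0n}])+\mu([1-e^{-\chi_1n},1])$. The function $\Theta$ is of type $\alpha-1$.
\end{theorem}

The profiles cannot be replaced by constants, even in the basic example.

\begin{cor}\label{c:log}
Choose $2x(1-x)$ with probability $p\in(0,\frac12)$ and $4x(1-x)$ with probability $1-p$. Then $\alpha=\log_2(1/p)$ and the profile of $\Theta$ is not constant. Hence, for $f,v$ as in the second part of Theorem~\ref{t:cor} with non-zero means, $n^{\alpha-1}|\Cor_n(f,v)|$ eventually lies between two positive constants but does not converge.
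\end{cor}

In the last section we show that Theorem~\ref{t:cor} also holds for the family of \cite{KZ}, which closes the gap between the exponents found there. We also determine for which $q$ the density lies in $L^q$ when $\ell_{\max}=1$.

\medskip
The proofs draw on several known ideas. As in \cite{AGH,HKRVZ}, we construct $\mu$ by inducing. The control of densities through concavity comes from Misiurewicz \cite{Mis}, and the role of the boundary exponent is familiar from \cite{AtD,GH}. To cover $\chi=0$ without a non-degeneracy assumption, we observe that a hyperbolic coordinate is an exact supermartingale near the boundary. Equation \eqref{e:alpha} and the renewal argument at $c$ follow the theory of Kesten \cite{Kes} and Goldie \cite{Gol} for random difference equations; see \cite{Kev} for the arithmetic case. The tail of the return time is found by a hole-filling argument of the kind used in elliptic regularity. It is then fed into the operator renewal theory of Sarig \cite{Sar} and Gou\"ezel \cite{Gou}, which was also used in \cite{KZ}.

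\medskip
Section~\ref{s:pre} contains preliminaries. Theorem~\ref{t:exist} is proved in Section~\ref{s:exist}, Theorems~\ref{t:finite} and~\ref{t:sharp} in Section~\ref{s:est}, and Theorem~\ref{t:cor} in Section~\ref{s:cor}. Section~\ref{s:further} contains the proof of Corollary~\ref{c:log}, the two further results and some remarks.

\section{Preliminaries}\label{s:pre}

\subsection{Words, cylinders and induced systems}
For a word $\mathbf u=u_1\cdots u_n$ let $[\mathbf u]\subseteq\Omega$ be its cylinder, $p_{\mathbf u}=\prod_kp_{u_k}$ and $T_{\mathbf u}=T_{u_n}\circ\dots\circ T_{u_1}$. Put $m_0=\PP\times\lambda$ and $x_n=T^n_\omega(x)$. We write $\PP_x$ and $\EE_x$ for probability and expectation for the Markov chain $(x_n)$ started at $x$. We work modulo null sets, and in particular discard the orbits that hit $\{0,c,1\}$. Constants denoted by $C$ may change from line to line.

By (B1), $T_b(I_i)=I_{T_b(i)}$. By (G1), $T_g(x)\to1-T_g(i)$ as $x\to c$ in $I_i$. An \emph{$n$-cylinder} is a set $[\mathbf u]\times I$, where $|\mathbf u|=n\ge1$ and $I$ is a maximal interval on which $x_0,\dots,x_{n-1}\in X$. By induction, $T_{\mathbf u}$ maps $I$ diffeomorphically onto $I_0$, $I_1$ or $(0,1)$. We call $\psi=(T_{\mathbf u}|_I)^{-1}$ an \emph{inverse branch}.

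\medskip
For $Y\subseteq\Omega\times[0,1]$ define $\varphi_Y(z)=\inf\{n\ge1:F^nz\in Y\}$ on the whole space, and let $F_Y=F^{\varphi_Y}$ be the induced map on $Y$. We use the following standard facts \cite[Chapter~1]{Aar}. Suppose that $\varphi_Y<\infty$ almost everywhere and that $F_Y$ has a finite ergodic invariant measure $m_Y$ equivalent to $m_0|_Y$. Then
\begin{equation}\label{e:spread}
m=\sum_{k\ge0}F^k_*\big(m_Y|_{\{\varphi_Y>k\}}\big)
\end{equation}
is $\sigma$-finite, invariant, conservative and ergodic, and $m|_Y=m_Y$. Moreover, a conservative ergodic non-singular map has, up to a scalar, at most one absolutely continuous $\sigma$-finite invariant measure.

For every measurable $B\supseteq Y$ and $f\ge0$,
\begin{equation}\label{e:kac}
\int f\,dm=\int_B\sum_{0\le k<\varphi_B}f\circ F^k\,dm.
\end{equation}
For $B=Y$ this is \eqref{e:spread}. The general case follows because $f$ and $1_B\sum_{k<\varphi_B}f\circ F^k$ have the same sum over each excursion from $Y$.

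\medskip
Suppose that $Y$ has a countable generating partition into sets on which $\varphi_Y$ is constant and which $F_Y$ maps bijectively onto $Y$. Let $s(z,z')$ be the least $k\ge0$ such that $F_Y^kz$ and $F_Y^kz'$ lie in different elements. For $\beta\in(0,1)$ let $\|v\|_\beta$ be the sum of $\|v\|_\infty$ and the Lipschitz constant of $v$ for the metric $\beta^{s(z,z')}$. We call $F_Y$ \emph{Gibbs--Markov} with parameter $\beta$ if the logarithms of the Jacobians of its inverse branches are uniformly Lipschitz for this metric. In that case the iterates of the constant $1$ under the transfer operator converge uniformly to an ergodic invariant density that is bounded away from $0$ and $\infty$; see \cite{AaD}. The next result is Gou\"ezel's operator renewal theorem \cite[Theorem~1.1]{Gou}, in the form in which it applies to Markov maps and towers in \cite{Sar,Gou}.

\begin{theorem}\label{t:gou}
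Suppose that $F_Y$ is Gibbs--Markov with parameter $\beta$, that the values of $\varphi_Y$ on $Y$ have greatest common divisor $1$, and that $m$ is a probability measure. Let $R(n)=m(Y\cap\{\varphi_Y>n\})$ and suppose that $R(n)=O(n^{-\alpha})$ with $\alpha>1$. Then the transfer operator $\mathcal L$ of $F$ with respect to $m$ satisfies, on $Y$,
\[\mathcal L^n(1_Yv)=\Big(1+\sum_{k>n}R(k)\Big)\int_Yv\,dm+E_nv,\]
where the operators $E_n$ have norm $o(n^{1-\alpha})$ with respect to $\|\cdot\|_\beta$.
\end{theorem}

We will use the following elementary properties of functions of type $\beta$. They are stable under sums, positive multiples and linear rescaling of the variable. Their profiles are uniformly continuous in $\log u$, so $M(u')\sim M(u)$ whenever $u'\sim u$. If $M$ is of type $\beta>1$, then $\int_u^\infty M$ is of type $\beta-1$, and its profile is constant only if that of $M$ is.

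\subsection{Estimates on good and bad maps}
The hyperbolic metric of an interval $(a,a')$ has density $\frac1{x-a}+\frac1{a'-x}$. Let $\varrho$ denote this metric on $I_0$ and on $I_1$. Its density lies between $1/\delta$ and $2/\delta$. Recall that $T$ has non-positive Schwarzian derivative if and only if $|DT|^{-1/2}$ is convex. This property is preserved under composition, and diffeomorphisms with this property do not decrease cross-ratios \cite[Section~IV.1]{dMvS}.

\begin{lemma}\label{l:dist}
Let $\psi$ be an inverse branch whose domain contains $I_i$. Then $\psi$ does not increase distances from $(I_i,\varrho)$ to the hyperbolic metric of any interval containing $\psi(I_i)$, and
\[|D\psi(x)|\le e^{2\varrho(x,y)}|D\psi(y)|\qquad\text{for }x,y\in I_i.\]
\end{lemma}

\begin{proof}
The first claim is the statement on cross-ratios. Since $\psi$ has non-negative Schwarzian derivative, $w=|D\psi|^{-1/2}$ is positive and concave on $I_i$. Hence $|Dw|/w\le1/\delta$, and the second claim follows by integration.
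\end{proof}

If all maps fix both $0$ and $1$, we call $\{0\}$ and $\{1\}$ the \emph{classes}. Otherwise the only class is $\{0,1\}$, and the Markov chain $i\mapsto T_{\omega_1}(i)$ has a unique stationary distribution. In both cases $\chi_i$ takes a single value $\chi_E$ on each class $E$. Put $X_E=\bigcup_{i\in E}I_i$ and $E^*=\{1-i:i\in E\}$.

Let $\Pi$ be the transition matrix of the chain on $\{0,1\}$ and let $a(i)=\sum_jp_j\log|DT_j(i)|$. The vector $(\chi_i)$ is the Ces\`aro limit of $\Pi^na$, so $a-(\chi_i)=\Pi\kappa-\kappa$ for some vector $\kappa$. Define
\[\xi_j(i)=\log|DT_j(i)|+\kappa(i)-\kappa(T_j(i)),\qquad\text{so that}\qquad\sum_jp_j\xi_j(i)=\chi_i.\]
We measure closeness to the boundary and to $c$ by
\[V(x)=\log\frac{|x-c|}{|c-i|\,|x-i|}+\kappa(i)\quad(x\in I_i),\qquad U(x)=\log\frac1{|x-c|}.\]
The map $V:(I_i,\varrho)\to\mathbb R$ is an isometry, and $V(x)=-\log|x-i|+\kappa(i)+O(|x-i|)$ as $x\to i$. Let $Z=\{V>v_0\}$, where $v_0$ is a large constant that we increase when necessary. Each $T_j$ maps $Z\cap I_i$ into $I_{T_j(i)}$.

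\begin{lemma}\label{l:V}
For $x\in Z\cap I_i$ and $j\in\Sigma$,
\[V(x)-\xi_j(i)-Ce^{-V(x)}\le V(T_jx)\le V(x)-\xi_j(i).\]
\end{lemma}

\begin{proof}
Taylor's formula at $i$ gives $V(T_jx)-V(x)=-\xi_j(i)+O(e^{-V(x)})$. By Lemma~\ref{l:dist}, $T_j$ does not decrease $\varrho$-distances on $Z\cap I_i$. So $V(T_jx)-V(x)$ is a non-decreasing function of $V(x)$, and is at most its limit $-\xi_j(i)$.
\end{proof}

In particular $|V\circ T_j-V|\le\Delta$ on $Z$ for some $\Delta>0$, and we may assume $v_0>\Delta$. Integrating (B3) and (G3) gives a constant $D_0$ such that, near $c$,
\begin{equation}\label{e:U}
|U\circ T_b-\ell_bU|\le D_0,\qquad|V\circ T_g-r_gU|\le D_0.
\end{equation}

\begin{lemma}\label{l:ratio}
For $b\in\Sigma_B$,
\[\limsup_{y\to c}\frac{|T_b(y)-c|}{|y-c|\,|DT_b(y)|}\le1,\]
with strict inequality if $\ell_b>1$. If $\ell_b=1$, then $|DT_b(y)|$ has a limit $d_b(i)\in(0,\infty)$ as $y\to c$ in $I_i$.
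\end{lemma}

\begin{proof}
As $|DT_b|^{-1/2}$ is convex, $|DT_b|$ is monotone near $c$ on each side. If $\ell_b=1$, this and (B3) give the limits $d_b(i)$, and the ratio tends to $1$. If $\ell_b>1$, then $|DT_b|$ increases with the distance to $c$ near $c$. By (B3) there is an $a\in(0,1)$ such that $|DT_b(y')|\le\frac12|DT_b(y)|$ whenever $|y'-c|\le a|y-c|$. Integrating from $c$ to $y$ bounds the ratio by $1-a/2$.
\end{proof}

\section{Existence of a $\sigma$-finite acs measure}\label{s:exist}

\subsection{The inducing domain}
Fix $b\in\Sigma_B$ and $g\in\Sigma_G$, and put $\mathbf w=bggg$. The map $T_{\mathbf w}$ has four branches in $I_0$, each onto $(0,1)$. Let $J$ be the domain of one of the two middle branches. Then $J$ is relatively compact in $I_0$, and we may assume that $J\cap Z=\emptyset$. We induce on the $4$-cylinder
\[Y=[\mathbf w]\times J.\]
Write $\varphi=\varphi_Y$ and $\varphi_0(z)=\inf\{n\ge0:F^nz\in Y\}$. Because of the form of $\mathbf w$, two visits to $Y$ are at least four steps apart. We record three properties.
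\begin{itemize}
\item[(Y1)] $F^4$ maps $Y$ bijectively onto $\Omega\times(0,1)$, and $\varphi=4+\varphi_0\circ F^4$ on $Y$.
\item[(Y2)] For $n\ge4$, the sets $\{\varphi>n-4\}$ and $Y\cap\{\varphi>n-4\}$ are unions of $n$-cylinders.
\item[(Y3)] For $n\ge1$, the sets $\{\varphi_0=n\}$ and $Y\cap\{\varphi=n\}$ are disjoint unions of sets $[\mathbf{uw}]\times\psi(J)$, where $|\mathbf u|=n$ and $\psi$ is an inverse branch of $T_{\mathbf u}$ defined on $I_0$.
\end{itemize}
For (Y3), note that an $n$-cylinder meets $F^{-n}Y$ in a set of this form or not at all. The cylinder determines the visits to $Y$ up to time $n-4$, and a visit at time $n$ excludes visits at times $n-3$, $n-2$ and $n-1$.

\begin{lemma}\label{l:hit}
For each compact $K\subseteq X$ there is a constant $C_K$ such that
\[m_0(A\cap F^{-n}B)\le C_K\,m_0(B)\,m_0(A\cap F^{-n-1}Y)\]
for all $n\ge1$, all unions $A$ of $n$-cylinders and all measurable $B\subseteq\Omega\times K$.
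\end{lemma}

\begin{proof}
We may assume that $A$ is a single cylinder, with word $\mathbf u$ and inverse branch $\psi$, and that $K\subseteq I_i$ with $I_i$ in the domain of $\psi$. The left side is at most $p_{\mathbf u}m_0(B)\sup_K|D\psi|$. The set $F^{-1}Y$ contains $[g\mathbf w]\times J_i$, where $J_i=(T_g|_{I_i})^{-1}J$ is relatively compact in $I_i$. Hence $m_0(A\cap F^{-n-1}Y)\ge p_{\mathbf u}p_{g\mathbf w}\lambda(J_i)\inf_{J_i}|D\psi|$. Now apply Lemma~\ref{l:dist}.
\end{proof}

For $A\subseteq[0,1]$ let $\tau_A=\inf\{n\ge0:x_n\notin A\}$ be the exit time.

\begin{prop}\label{p:rec}
If $\chi\ge0$, then $\varphi<\infty$ almost everywhere. If $\chi<0$, then almost every orbit converges to $\{0,1\}$.
\end{prop}

\begin{proof}
We first show that almost every orbit with $\varphi=\infty$ converges to $\{0,1\}$. For compact $K\subseteq X$ and $n\ge4$, Lemma~\ref{l:hit} and (Y2) give
\[m_0(\varphi=\infty,\ x_n\in K)\le C_K\,m_0(n-4<\varphi\le n+1).\]
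The right side is summable, so $\delta(x_n)\to0$ almost everywhere on $\{\varphi=\infty\}$. Almost surely there are infinitely many good symbols. A good map sends points near $c$ to points near $\{0,1\}$, and no map sends points near $\{0,1\}$ to points near $c$. The claim follows.

Let $\chi\ge0$ and $x\in Z$. By Lemma~\ref{l:V}, $V(x_{n\wedge\tau_Z})$ is a positive supermartingale, so it has a finite limit almost surely. An orbit converging to $\{0,1\}$ eventually stays in $Z$ and has $V(x_n)\to\infty$. By the Markov property such orbits form a null set. Hence $\varphi<\infty$ almost everywhere.

Now let $\chi_E<0$ for some class $E$. For large $v_0$, the increments of $V(x_n)$ on $Z\cap X_E$ are bounded and have conditional mean at least $|\chi_E|/2$. Azuma's inequality gives an $\eta>0$ such that, for $x\in Z\cap X_E$,
\[\PP_x(\tau_Z<\infty)\le\sum_{n\ge1}\exp\Big(-\frac\eta n\big(V(x)-v_0+n|\chi_E|/2\big)^2\Big).\]
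This is less than $1$ if $V(x)$ is large. So $m_0(\varphi_0=\infty)>0$, and by (Y1) the set $Y_\infty=Y\cap\{\varphi=\infty\}$ has positive measure. By (Y3), the points of $Y$ that return at least $k$ times form a disjoint union of sets $[\mathbf{uw}]\times\psi(J)$. The $k$-th return maps each of them onto $Y$, with distortion bounded independently of $k$ by Lemma~\ref{l:dist}. So a fixed proportion of each is mapped into $Y_\infty$, and almost every point of $Y$ returns only finitely often. As $F$ is non-singular, almost every orbit eventually has $\varphi=\infty$, and therefore converges to $\{0,1\}$.
\end{proof}

\subsection{The proof of Theorem~\ref{t:exist}}
Part (2) follows from Proposition~\ref{p:rec}. From now on we assume $\chi\ge0$.

\begin{lemma}\label{l:GM}
There is a $\beta_0\in(0,1)$ such that $\varrho(x,x')$ and the distance between $z$ and $z'$ are at most $C\beta_0^{s(z,z')}$ for all $z=(\omega,x)$ and $z'=(\omega',x')$ in $Y$. The map $F_Y$ is Gibbs--Markov for every parameter $\beta\in[\beta_0,1)$, and the return times $4$ and $5$ both occur.
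\end{lemma}

\begin{proof}
By (Y3), the inverse branches of $F_Y$ have the form $(\omega,x)\mapsto(\mathbf u\omega,\psi(x))$, with Jacobian $p_{\mathbf u}|D\psi(x)|$. Here $|\mathbf u|\ge4$, so the corresponding cylinder lies in $Y$ and $\psi(I_0)\subseteq J$. The inclusion of $J$ in $I_0$ contracts hyperbolic metrics by a uniform factor. By Lemma~\ref{l:dist}, $\psi$ therefore contracts $\varrho$ by this factor. Since $J$ has finite $\varrho$-diameter, the first claim follows, and Lemma~\ref{l:dist} gives the Gibbs--Markov property. The sets $\{\varphi_0=0\}$ and $\{\varphi_0=1\}$ have positive measure, so the last claim follows from (Y1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exist}(1)]
Let $f_k$ be the $k$-th iterate of $1$ under the transfer operator of $F_Y$ with respect to $m_0$. It is a sum of terms $p_{\mathbf u}|D\psi(x)|$, so it depends only on $x$. The same then holds for the invariant density $f=\lim f_k$, and $f_k/f\to1$ uniformly. Define $m$ by \eqref{e:spread} with $m_Y=f\,m_0|_Y$. By invariance,
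\[m=F^4_*m=\sum_{n\ge4}F^n_*\big(m_Y|_{\{\varphi>n-4\}}\big).\]
By (Y2) this means that $m=\PP\times\mu$, where $\mu$ has density
\begin{equation}\label{e:h}
h=\sum p_{\mathbf u}\,(f\circ\psi)\,|D\psi|.
\end{equation}
The sum runs over $n\ge4$ and over the $n$-cylinders in $Y\cap\{\varphi>n-4\}$, and each term is zero outside the domain of $\psi$. Since $m$ is invariant and $\sigma$-finite, $h$ is finite almost everywhere and $\mu$ is an acs measure.

Replacing $f$ by $f_k$ in \eqref{e:h} gives a positive combination of absolute derivatives of inverse branches. We apply Lemma~\ref{l:dist} to it and let $k\to\infty$. This yields the Harnack inequality
\begin{equation}\label{e:harnack}
h(x)\le e^{2\varrho(x,y)}h(y)\qquad\text{for }x,y\in I_i.
\end{equation}
So $h$ is finite and locally Lipschitz on $X$. The term $n=4$ of \eqref{e:h} shows that $h\ge p_{\mathbf w}\inf f/\sup|DT_{\mathbf w}|>0$. Thus $m$ is equivalent to $m_0$. Conservativity, ergodicity and uniqueness follow from the facts recalled in Section~\ref{s:pre}.
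\end{proof}

\section{Estimates on the acs measure}\label{s:est}

For a Borel set $A$ disjoint from $J$, define the \emph{entrance measure} $\nu_A$ on $A$ by
\[\nu_A(A')=\sum_jp_j\,\mu(T_j^{-1}A'\setminus A),\qquad A'\subseteq A.\]
Formula \eqref{e:kac} with $B=\Omega\times([0,1]\setminus A)$ gives, for $f\ge0$,
\begin{equation}\label{e:entr}
\int_Af\,d\mu=\int\EE_x\sum_{0\le n<\tau_A}f(x_n)\,d\nu_A(x).
\end{equation}

\subsection{The measure near $c$}
Let $W$ be an open interval centred at $c$. We take $W$ so small, and $v_0$ so large, that $W$ is disjoint from $J$, from $Z$, from all $T_j(Z)$ and from all $T_g(W)$ with $g$ good. Each $T_j^{-1}W\setminus W$ is relatively compact in $X$, so $\nu_W$ has a bounded density. An orbit leaves $W$ at the first good symbol at the latest, so $\EE_x\tau_W$ is bounded. By \eqref{e:entr}, $\mu(W)<\infty$. Hence $\mu(X\setminus Z)<\infty$, and $\nu_Z$ is finite. For a class $E$ put
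\[M_E(u)=\mu(X_E\cap\{U>u\}).\]

\begin{prop}\label{p:c}
If $\ell_{\max}>1$, then $M_E$ is of type $\alpha$ for every class $E$. Moreover, there is an $\alpha'>\alpha$ such that $|x-c|\,h(x)=O(U(x)^{-\alpha'})$ as $x\to c$.
\end{prop}

\begin{proof}
\emph{Step 1: the bound on the density.} Let $N_i(u)$ be the supremum of $|x-c|h(x)$ over $x\in I_i$ with $U(x)\ge u$, and let $N=N_0+N_1$. For large $u$ this is finite, by \eqref{e:harnack} and because $\mu(W)<\infty$. By Lemma~\ref{l:ratio} and \eqref{e:alpha}, we can choose $\alpha'>\alpha$ and numbers $\rho_b$, larger than the upper limits in that lemma, such that $\sum_bp_b\rho_b\ell_b^{\alpha'}<1$.

Stationarity means that
\begin{equation}\label{e:PF}
h(x)=\sum_jp_j\sum_{T_jy=x}\frac{h(y)}{|DT_j(y)|}.
\end{equation}
Let $x$ be near $c$. Its preimages under good maps lie in a fixed compact subset of $X$ and contribute $O(1)$. Its preimages $y$ under $T_b$ are near $c$ and satisfy $U(y)\ge(U(x)-D_0)/\ell_b$. Multiply \eqref{e:PF} by $|x-c|$, take the supremum on each side of $c$, and add. Each branch of a bad map contributes to only one side, so for large $u$,
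\begin{equation}\label{e:N}
N(u)\le\sum_bp_b\rho_b\,N\Big(\frac{u-D_0}{\ell_b}\Big)+Ce^{-u}.
\end{equation}
For $u_1$ large enough, $Lu^{-\alpha'}$ satisfies the reverse of \eqref{e:N} for all $u\ge u_1$ and $L\ge1$. Put $u_2=(u_1-D_0)/\ell_{\max}$ and choose $L$ such that $N(u)\le Lu^{-\alpha'}$ on $[u_2,u_1]$. The finite number $\Lambda=\sup_{u\ge u_2}(N(u)-Lu^{-\alpha'})^+$ then satisfies $\Lambda\le\Lambda\sum_bp_b\rho_b$. As $\sum_bp_b\rho_b<1$, it is zero.

\emph{Step 2: a lower bound.} We have $T_b^{-1}X_E=X_E$. So stationarity and \eqref{e:U} give, for large $u$,
\begin{equation}\label{e:M}
\sum_bp_bM_E\Big(\frac{u+D_0}{\ell_b}\Big)\le M_E(u)\le\sum_bp_bM_E\Big(\frac{u-D_0}{\ell_b}\Big)+Ce^{-u}.
\end{equation}
Let $w(u)=u^{-\alpha}+u^{-\alpha-1/2}$. By \eqref{e:alpha} and because $\sum_bp_b\ell_b^{\alpha+1/2}>1$, we have $w(u)\le\sum_bp_bw((u+D_0)/\ell_b)$ for all $u$ beyond some large $u_3$. Choose $\varepsilon>0$ with $\varepsilon w\le M_E$ on $[u_3/\ell_{\max},u_3]$. As in Step 1, the supremum of $(\varepsilon w-M_E)^+$ over $[u_3/\ell_{\max},\infty)$ is at most $\sum_bp_b$ times itself, so it vanishes. Hence $M_E(u)\ge\varepsilon u^{-\alpha}$ for large $u$.

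\emph{Step 3: renewal.} By Step 1, a bounded shift of the variable changes $M_E(u)$ by $O(u^{-\alpha'})$. So \eqref{e:M} gives
\[M_E(u)=\sum_bp_bM_E(u/\ell_b)+O(u^{-\alpha'}).\]
Let $q$ be the probability measure that gives mass $p_b\ell_b^\alpha$ to $\log\ell_b$ for each $b$, and let $\bar q>0$ be its mean. Let $\zeta$ be a continuous function on $\mathbb R$ that vanishes for $t\le0$ and equals $e^{\alpha t}M_E(e^t)$ for large $t$. Then $z=\zeta-q*\zeta$ is continuous, vanishes for $t\le0$ and is $O(e^{-(\alpha'-\alpha)t})$. Also $\zeta=\sum_{n\ge0}q^{*n}*z$.

We apply the renewal theorem \cite[Section~XI.1]{Fel}. If $q$ is not arithmetic, then $\zeta(t)\to\bar q^{-1}\int z$. If $q$ has span $a$, then $\zeta(t+na)\to a\bar q^{-1}\sum_{k\in\mathbb Z}z(t+ka)$. By the exponential bound on $z$, this convergence is uniform for $t\in[0,a]$, and the limit is continuous and $a$-periodic. In both cases the limit is positive by Step 2. So $M_E$ is of type $\alpha$.
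\end{proof}

\subsection{The case $\chi>0$}
In this subsection $\chi>0$. For $x\in Z\cap X_E$, Lemma~\ref{l:V} and Jensen's inequality give $\EE_xe^{-V(x_1)/2}\ge e^{\chi_E/2}e^{-V(x)/2}$. For large $v_0$ this gain exceeds the error $Ce^{-V(x)}$ in Lemma~\ref{l:V}. So with $\widetilde V=V+e^{-V/2}$,
\begin{equation}\label{e:drift}
\EE_xV(x_1)\le V(x)-\chi_E,\qquad\EE_x\widetilde V(x_1)\ge\widetilde V(x)-\chi_E.
\end{equation}
For every sufficiently small $\gamma>0$ we also have
\begin{equation}\label{e:gamma}
\rho:=\max_i\sum_jp_je^{-\gamma\xi_j(i)}<1.
\end{equation}
Fix such a $\gamma$.

\begin{lemma}\label{l:green}
For $u\ge v_0$ let $H_u$ be the number of $n<\tau_Z$ with $V(x_n)>u$. Uniformly in $u$ and $x\in Z\cap X_E$,
\[\EE_xH_u=\frac{(V(x)-u)^+}{\chi_E}+O\big(\min\{1,e^{\gamma(V(x)-u)}\}\big).\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:V} and \eqref{e:gamma}, $\EE_xe^{\gamma V(x_1)}\le\rho e^{\gamma V(x)}$ on $Z$. Hence
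\[\PP_x(\tau_Z>n,\ V(x_n)>u)\le\rho^ne^{\gamma(V(x)-u)},\]
and summing over $n$ proves the claim when $V(x)\le u$. If $V(x)>u$, let $\tau$ be the first time that $V(x_n)\le u$. Optional stopping in the two inequalities \eqref{e:drift} gives first $\chi_E\EE_x\tau\le V(x)-u+\Delta$ and then $\chi_E\EE_x\tau\ge V(x)-u-1$. By the first case and the strong Markov property, the times from $\tau$ on contribute $O(1)$.
\end{proof}

Suppose now that $\ell_{\max}>1$, and put $S_E(u)=\nu_Z(X_E\cap\{V>u\})$. For large $u$, a point outside $Z$ can be mapped into $X_E\cap\{V>u\}$ only by a good map, and only if it lies in $X_{E^*}$ close to $c$. By \eqref{e:U} and Proposition~\ref{p:c},
\begin{equation}\label{e:S}
S_E(u)\sim\sum_{g\in\Sigma_G}p_gM_{E^*}(u/r_g).
\end{equation}
So $S_E$ is of type $\alpha$, and
\begin{equation}\label{e:err}
\int_{X_E}\min\{1,e^{\gamma(V-u)}\}\,d\nu_Z\le S_E(u/2)+Ce^{-\gamma u/2}=O(u^{-\alpha}).
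\end{equation}
Combining this with \eqref{e:entr} and Lemma~\ref{l:green}, we obtain
\begin{equation}\label{e:tail}
\mu(X_E\cap\{V>u\})=\frac1{\chi_E}\int_u^\infty S_E(t)\,dt+O(u^{-\alpha}).
\end{equation}
Both sides are infinite if $\alpha\le1$, and of type $\alpha-1$ if $\alpha>1$.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Proposition~\ref{p:c} gives (1), and also the bound in (2) near $c$. For the endpoints, consider the window $A_u=\{u<V\le u+\Delta\}$. The number of visits to $A_u$ before time $\tau_Z$ is $H_u-H_{u+\Delta}$. By Lemma~\ref{l:green} its expectation is at most $C\min\{1,e^{\gamma(V(x)-u)}\}$. If $V(x)>u$, there is at least one visit, since the orbit leaves $Z$ and cannot jump over the window. By \eqref{e:entr} and \eqref{e:err},
\[S_E(u)\le\mu(X_E\cap A_u)\le Cu^{-\alpha}.\]
Let $y_i\in I_i$ be the point with $V(y_i)=u$. By \eqref{e:harnack}, $\mu(I_i\cap A_u)\asymp\delta(y_i)h(y_i)$. Therefore
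\[\sum_{i\in E}\delta(y_i)h(y_i)\asymp u^{-\alpha}.\]
This gives the upper bound in (2), and the lower bound when $E$ is a single point. If $E=\{0,1\}$ and $i$ is recurrent, then $T_j(1-i)=i$ for some $j$. In that case \eqref{e:PF} and \eqref{e:harnack} give $h(y_{1-i})\le Ch(T_jy_{1-i})\le Ch(y_i)$, and the lower bound at $i$ follows.

For (3), it follows from (1) and \eqref{e:tail} that $M(u)=\mu(\delta<e^{-u})$ is of type $\alpha-1$. If $\lambda(A)\le e^{-u}$, then by (2),
\[\mu(A)\le M(u)+e^{-u}\sup_{\delta\ge e^{-u}}h=M(u)+O(u^{-\alpha}).\]
The set $A=\{\delta<e^{-u}/4\}$ has $\lambda(A)\le e^{-u}$ and $\mu(A)=M(u+\log4)\sim M(u)$.
\end{proof}

Next suppose that $\ell_{\max}=1$, and write $r=r_{\max}$. Define matrices indexed by $\{0,1\}$ by
\[\mathsf A(s)_{ik}=\sum_{j\in\Sigma:\,T_j(i)=k}p_j|DT_j(i)|^{-s},\qquad\mathsf B(s)_{ik}=\sum_{b\in\Sigma_B:\,T_b(i)=k}p_b\,d_b(i)^{-s}.\]
With $\spr$ denoting the spectral radius, consider the condition
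\begin{equation}\label{e:cond}
rs<1,\qquad\spr\mathsf A(s)<1,\qquad\spr\mathsf B(rs)<1.
\end{equation}
It holds for all small $s>0$. Indeed, $\spr\mathsf B(0)=\sum_bp_b<1$, and conjugating $\mathsf A(s)$ by the diagonal matrix with entries $e^{s\kappa(i)}$ gives a matrix whose row sums are those in \eqref{e:gamma} with $\gamma=s$.

For a vector $a=(a_0,a_1)\ge0$ and $x\in I_i$, put $f_{a,s}(x)=a_i|x-i|^{-s}$ and $f^c_{a,s}(x)=a_i|x-c|^{-s}$. Let $Qf=\sum_jp_jf\circ T_j$ and $Q_Bf=\sum_bp_bf\circ T_b$. Then
\begin{equation}\label{e:Q}
\begin{aligned}
Qf_{a,s}(x)&=\big(1+O(|x-i|)\big)f_{\mathsf A(s)a,s}(x)&&\text{as }x\to i,\\
Q_Bf^c_{a,s}(x)&=(1+o(1))f^c_{\mathsf B(s)a,s}(x)&&\text{as }x\to c.
\end{aligned}
\end{equation}

\begin{prop}\label{p:mom}
If $\chi>0$, $\ell_{\max}=1$ and $s>0$ satisfies \eqref{e:cond}, then $\int\delta^{-s}\,d\mu<\infty$.
\end{prop}

\begin{proof}
The vector $a=(I-\mathsf B(rs))^{-1}(1,1)$ is positive, and $\mathsf B(rs)a<a$ in each coordinate. Put $f=f^c_{a,rs}$. If $W$ is small enough, \eqref{e:Q} gives a $\rho'<1$ with $Q(1_Wf)\le Q_Bf\le\rho'f$ on $W$. By \eqref{e:entr}, $\int_Wf\,d\mu\le(1-\rho')^{-1}\int f\,d\nu_W$. This is finite, because $\nu_W$ has a bounded density and $rs<1$.

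The same argument with $\mathsf A(s)$ gives $\int_Z\delta^{-s}\,d\mu\le C\int\delta^{-s}\,d\nu_Z$ for large $v_0$. For $x\in X\setminus Z$ we have $\dist(T_jx,\{0,1\})\ge|x-c|^r/C$. So the last integral is at most $C\int_{X\setminus Z}|x-c|^{-rs}\,d\mu$, which is finite by the first part.
\end{proof}

\subsection{The case $\chi=0$ and the proof of Theorem~\ref{t:finite}}

\begin{prop}\label{p:zero}
If $\chi=0$, then $\mu$ is infinite.
\end{prop}

\begin{proof}
Choose $E$ with $\chi_E=0$ and let $A=X_E\cap\{V>u\}$ with $u$ large. By Lemma~\ref{l:V}, for $x\in A$ the process $V(x_{n\wedge\tau_A})+Ce^{-u}(n\wedge\tau_A)$ is a submartingale with bounded increments. If $\EE_x\tau_A<\infty$, optional stopping gives $V(x)\le u+Ce^{-u}\EE_x\tau_A$. So in any case $\EE_x\tau_A\ge e^u/C$ when $V(x)>u+1$.

By \eqref{e:U}, a good map sends an interval of length at least $e^{-u}/C$ adjacent to $c$ into $X_E\cap\{V>u+1\}$. As $h$ is bounded away from zero, $\nu_A(V>u+1)\ge e^{-u}/C$. Now \eqref{e:entr} shows that $\mu(A)$ is bounded below by a positive constant independent of $u$. The sets $A$ decrease to the empty set as $u\to\infty$, so $\mu$ is infinite.
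\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
By Theorem~\ref{t:exist} and Proposition~\ref{p:zero}, there is no finite acs measure if $\chi\le0$. Let $\chi>0$. If $\ell_{\max}>1$, then by \eqref{e:tail} the measure $\mu$ is finite if and only if $\alpha>1$, that is, $\theta<1$. If $\ell_{\max}=1$, then $\theta<1$ holds automatically, and $\mu$ is finite by Proposition~\ref{p:mom}.
\end{proof}

\section{Decay of correlations}\label{s:cor}

In this section $\chi>0$ and $\ell_{\max}>1$. Put
\[R(n)=m(Y\cap\{\varphi>n\}),\qquad S(n)=\sum_ES_E(\chi_En),\]
where the sum is over the classes. The function $S$ is of type $\alpha$. Sequences are extended to real arguments by taking integer parts.

\subsection{The tail of the return time}
We first consider a single excursion from the compact set $K=X\setminus(Z\cup W)$, which contains $J$. For $n\ge0$ let
\[\mathcal E_n=\{x_0\in K,\ x_1,\dots,x_n\notin K\},\qquad P(n)=m(\mathcal E_n).\]

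\begin{lemma}\label{l:exc}
$P(n)\sim S(n)$.
\end{lemma}

\begin{proof}
An orbit cannot pass directly from $Z$ to $W$. So an excursion from $K$ consists of a stay in $W$ followed by a stay in $Z$, and either stay may be empty. Let $P_Z(n)$ be the measure of the set of points of $\Omega\times K$ whose excursion spends at least $n$ steps in $Z$. A stay in $W$ of more than $k$ steps requires $\omega_2,\dots,\omega_{k+1}$ to be bad. Hence
\[P_Z(n)\le P(n)\le P_Z(n-k)+\mu(K)\Big(\sum_bp_b\Big)^k.\]
Taking $k=\lfloor\sqrt n\rfloor$, we see that it suffices to prove $P_Z\sim S$. By \eqref{e:kac} with $B=\Omega\times K$,
\[P_Z(n)=m(x_0\notin Z,\ x_1,\dots,x_n\in Z)=\int\PP_x(\tau_Z\ge n)\,d\nu_Z(x).\]
Let $x\in Z\cap X_E$. By \eqref{e:drift}, the processes $V(x_k)+\chi_Ek$ and $\widetilde V(x_k)+\chi_Ek$, stopped at $\tau_Z$, are a supermartingale and a submartingale with bounded increments. Given $\varepsilon>0$, Azuma's inequality yields an $\eta>0$ such that, for large $n$,
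\begin{align*}
\PP_x(\tau_Z\ge n)&\le e^{-\eta n}\quad\text{if }V(x)\le(1-\varepsilon)\chi_En,\\
\PP_x(\tau_Z<n)&\le e^{-\eta n}\quad\text{if }V(x)>(1+\varepsilon)\chi_En.
\end{align*}
Thus $S((1+\varepsilon)n)-Ce^{-\eta n}\le P_Z(n)\le S((1-\varepsilon)n)+Ce^{-\eta n}$. As $S$ is of type $\alpha$ and $\varepsilon$ is arbitrary, $P_Z\sim S$.
\end{proof}

An orbit may make many excursions from $K$ before it returns to $Y$. The next result shows that this does not affect the asymptotics.

\begin{prop}\label{p:R}
$R(n)\sim S(n)$.
\end{prop}

\begin{proof}
Put $a(k,l)=m(Y\cap\{\varphi>k\}\cap F^{-k}\mathcal E_l)$, which is non-increasing in $l$. Splitting according to the last visit to $K$ up to time $n$, and using \eqref{e:spread}, we get
\begin{equation}\label{e:a}
R(n)=\sum_{k=0}^na(k,n-k),\qquad\sum_{k\ge0}a(k,l)=P(l).
\end{equation}
On $\Omega\times K$ the measures $m$ and $m_0$ are comparable. So for $k\ge4$, Lemma~\ref{l:hit} with $A=Y\cap\{\varphi>k-4\}$ gives
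\begin{equation}\label{e:abound}
a(k,l)\le C\,P(l)\big(R(k-4)-R(k+1)\big).
\end{equation}
The sum of the last factor over $k_1<k\le k_2$ is at most $5(R(k_1-3)-R(k_2+1))$. In particular,
\[R(n)\ge\sum_{k\le n}a(k,n)\ge P(n)\big(1-CR(n-3)\big),\]
so $\liminf R(n)/S(n)\ge1$.

For the upper bound fix $\varepsilon\in(0,\frac12]$ and $N\in\mathbb N$, and let $n$ be large. Split the first sum in \eqref{e:a} into the ranges $k\le\varepsilon n$, $\varepsilon n<k\le n-N$ and $n-N<k\le n$. Use the second identity of \eqref{e:a} on the first range and \eqref{e:abound} on the other two. This gives
\[R(n)\le P((1-\varepsilon)n)+C_1P(N)R(\varepsilon n-3)+C_2\big(R(n-N-3)-R(n+1)\big),\]
with $C_1,C_2$ independent of $\varepsilon$, $N$ and $n$. Since $R(n+1)\le R(n)$,
\begin{equation}\label{e:hole}
(1+C_2)R(n+1)\le P((1-\varepsilon)n)+C_1P(N)R(\varepsilon n-3)+C_2R(n-N-3).
\end{equation}

First take $\varepsilon=\frac12$, and take $N$ with $3^\alpha C_1P(N)\le\frac14$. Let $\Lambda_n=\max_{1\le k\le n}k^\alpha R(k)$. For large $n$, \eqref{e:hole} and Lemma~\ref{l:exc} give
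\[(1+C_2)(n+1)^\alpha R(n+1)\le C_3+\big(C_2+\tfrac12\big)\Lambda_n.\]
Hence $\Lambda_{n+1}\le\max\{\Lambda_n,2C_3\}$, and so $\Lambda=\limsup R(n)/S(n)$ is finite.

Now let $\varepsilon$ and $N$ be arbitrary. Divide \eqref{e:hole} by $S(n)$ and let $n\to\infty$ to obtain
\[(1+C_2)\Lambda\le\limsup_{n\to\infty}\frac{S((1-\varepsilon)n)}{S(n)}+C\varepsilon^{-\alpha}P(N)+C_2\Lambda.\]
Letting $N\to\infty$ and then $\varepsilon\to0$ gives $\Lambda\le1$.
\end{proof}

\subsection{The proof of Theorem~\ref{t:cor}}
Assume $\theta<1$ and put $\bar R(n)=\sum_{k>n}R(k)$. By Proposition~\ref{p:R} and \eqref{e:tail},
\begin{equation}\label{e:Theta}
\bar R(n)\sim\sum_E\frac1{\chi_E}\int_{\chi_En}^\infty S_E(t)\,dt\sim\sum_E\mu(X_E\cap\{V>\chi_En\})\sim\Theta(n),
\end{equation}
and these functions are of type $\alpha-1$. By Lemma~\ref{l:GM}, Theorem~\ref{t:gou} applies with $\beta=\beta_0^\eta$, where $\eta\in(0,1]$ is a H\"older exponent of $v$. It remains to treat observables that are not supported in $Y$.

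\begin{proof}[Proof of Theorem~\ref{t:cor}]
For $l,k\ge0$ define functions supported in $Y$ by
\[v_l=\mathcal L^l(v\,1_{\{\varphi_0=l\}}),\qquad f_k=1_{Y\cap\{\varphi>k\}}\,f\circ F^k.\]
Then $\sum_l\int v_l\,dm=\int v\,dm$ and $\sum_k\int f_k\,dm=\int f\,dm$. Splitting according to the first and the last visit to $Y$ in the time interval $[0,n]$ gives
\begin{equation}\label{e:split}
\int f\circ F^n\cdot v\,dm=\int_{\{\varphi_0>n\}}f\circ F^n\cdot v\,dm+\sum_{l+k\le n}\int_Yf_k\,\mathcal L^{n-l-k}v_l\,dm.
\end{equation}

For $l\ge1$, property (Y3) writes $\{\varphi_0=l\}$ as a disjoint union of sets $A=[\mathbf{uw}]\times\psi(J)$. The contribution of $A$ to $v_l(\omega,x)$ is
\[p_{\mathbf u}|D\psi(x)|\frac{h(\psi x)}{h(x)}\cdot v(\mathbf u\omega,\psi x).\]
By Lemma~\ref{l:dist} and \eqref{e:harnack}, the logarithm of the weight in front of $v$ is $6$-Lipschitz for $\varrho$. The integral of this weight over $Y$ is $m(A)$. Also $|\psi x-\psi x'|\le\varrho(x,x')$. So by Lemma~\ref{l:GM} the contribution of $A$ has $\|\cdot\|_\beta$-norm at most $Cm(A)$. By \eqref{e:spread}, $m(\varphi_0=l)=R(l)$. Therefore
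\begin{equation}\label{e:norms}
\|v_l\|_\beta\le CR(l),\qquad\|f_k\|_1\le CR(k).
\end{equation}

Put
\[\varepsilon(N)=\int_{\{\varphi_0>N\}}|v|\,dm+\sum_{l+k>N}\|v_l\|_\beta\|f_k\|_1.\]
Let $N\le n/2$. The operators in Theorem~\ref{t:gou} are uniformly bounded, so the first term of \eqref{e:split} and the terms with $l+k>N$ add up to $O(\varepsilon(N))$. Applying Theorem~\ref{t:gou} to the other terms, we find
\begin{equation}\label{e:main}
\Cor_n(f,v)=\sum_{l+k\le N}\bar R(n-l-k)\int v_l\,dm\int f_k\,dm+O(\varepsilon(N))+o(n^{1-\alpha}).
\end{equation}
By \eqref{e:norms}, $\varepsilon(N)=O(N^{1-\alpha})$. The choice $N=n/2$ proves the first claim.

Now suppose that $f$ and $v$ vanish outside $\Omega\times K_0$, with $K_0\subseteq X$ compact. As in \eqref{e:abound}, Lemma~\ref{l:hit} gives $\sum_{k>N}\|f_k\|_1\le CR(N-3)$. A set $A$ contributes to $v_l$ only if $\psi(J)$ meets $K_0$. The intervals $\psi(J)$ have bounded $\varrho$-diameter, so those that meet $K_0$ lie in a fixed compact set $K_1$ with $K_0\subseteq K_1\subseteq X$. Thus
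\[\int_{\{\varphi_0>N\}}|v|\,dm+\sum_{l>N}\|v_l\|_\beta\le Cm(\varphi_0>N,\ x_0\in K_1)\le Cm_0(\varphi_0>N)\le CR(N+4).\]
The last step uses (Y1) and the boundedness of $DT_{\mathbf w}$. Hence $\varepsilon(N)=O(N^{-\alpha})$. Take $N=n/\log n$ in \eqref{e:main}. Then $\varepsilon(N)=o(n^{1-\alpha})$, and $\bar R(n-l-k)\sim\Theta(n)$ uniformly for $l+k\le N$ by \eqref{e:Theta}. This proves the second claim.
\end{proof}

\section{Further results and final remarks}\label{s:further}

\subsection{Proof of Corollary~\ref{c:log}}
Here $\chi=(2-p)\log2>0$, $p=2^{-\alpha}$, and there is one class. In the coordinate $y=1-2x\in(-1,1)$ the two maps are $T_2(y)=y^2$ and $T_4(y)=2y^2-1$. For $u>0$ let
\[M(u)=\mu(|y|<e^{-u}),\qquad G(u)=(1-p)\,\mu(|T_4(y)|<e^{-u}).\]
By Theorem~\ref{t:sharp}(1), $M$ is of type $\alpha$. By \eqref{e:S} and \eqref{e:Theta}, it suffices to show that its profile $\Phi$ is not constant. Stationarity reads $M(u)=2^{-\alpha}M(u/2)+G(u)$. As $M$ is bounded, iteration gives $M(u)=\sum_{k\ge0}2^{-k\alpha}G(2^{-k}u)$, and hence
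\begin{equation}\label{e:Phi}
\Phi(u)=\sum_{k\in\mathbb Z}(2^ku)^\alpha G(2^ku).
\end{equation}

We claim that $G(u)=\sum_{n\ge1}a_ne^{-nu}$ with all $a_n\ge0$. Put $s=e^{-u}$. Replace $f$ by its approximations $f_k$ in \eqref{e:h}. This approximates $G$, with uniformly small relative error, by positive combinations of functions $|\psi(s)-\psi(-s)|$, where the $\psi$ are inverse branches defined on $(-1,1)$. Each $\psi$ is a composition of maps $\pm\sqrt y$ and $\pm\sqrt{(1+y)/2}$. So $\psi$ or $-\psi$ extends to a holomorphic self-map of the upper half-plane that is real on $(-1,1)$. The Nevanlinna representation of such a map gives $a\ge0$ and a positive measure $\nu$ with
\[|\psi(s)-\psi(-s)|=2as+\int_{|t|\ge1}\frac{2s}{t^2-s^2}\,d\nu(t).\]
This is a power series in $s$ with non-negative coefficients. By Montel's theorem, a finite pointwise limit on $[0,1)$ of such series is again such a series. This proves the claim.

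For $t\in\frac{2\pi}{\log2}\mathbb Z$, formula \eqref{e:Phi} now gives
\[\int_1^2\Phi(u)u^{\mathrm it}\,\frac{du}u=\int_0^\infty G(u)u^{\alpha+\mathrm it}\,\frac{du}u=\Gamma(\alpha+\mathrm it)\sum_{n\ge1}a_nn^{-\alpha-\mathrm it}.\]
The case $t=0$ shows that $0<\sum_na_nn^{-\alpha}<\infty$, which also justifies the interchanges. By Dirichlet's theorem on simultaneous approximation, there are non-zero $t_k\in\frac{2\pi}{\log2}\mathbb Z$ such that $n^{-\mathrm it_k}\to1$ for every $n$. By dominated convergence the series is non-zero at $t_k$ for large $k$. Since $\Gamma$ has no zeros, $\Phi$ has a non-zero Fourier coefficient at a non-zero frequency. So it is not constant. \qed

\subsection{The family of Kalle and Zeegers}
In \cite{KZ}, $c=\frac12$ and every map equals $2x-1$ on $[\frac12,1]$. On $[0,\frac12)$ the good maps are $1-(1-2x)^{r_g}$ with $r_g\ge1$, and the bad maps are $\frac12-\frac12(1-2x)^{\ell_b}$ with $\ell_b>1$. These bad maps do not satisfy (B1). For $\theta<1$, Kalle and Zeegers prove $\Cor_n(f,v)=O(n^\gamma)$ for all $\gamma>\gamma_1$. Under further restrictions on the parameters they prove a lower bound with exponent $\gamma_2$. Here
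\[\gamma_1=\frac{\log\theta}{\log\ell_{\max}},\qquad\gamma_2=1+\max_b\frac{\log\pi_b}{\log\ell_b},\qquad\pi_b=\sum_{b':\,\ell_{b'}\ge\ell_b}p_{b'}.\]
By \eqref{e:alpha}, $\pi_b\ell_b^\alpha\le1\le\theta\ell_{\max}^{\alpha-1}$. So $\gamma_2\le1-\alpha\le\gamma_1$, and both inequalities are strict unless all $\ell_b$ are equal.

\begin{prop}
If $\theta<1$, the conclusions of Theorem~\ref{t:cor} hold for this family.
\end{prop}

\begin{proof}
The classes are $\{0\}$ and $\{1\}$, and $\chi>0$. Every branch maps onto $I_0$ or $(0,1)$ and has non-positive Schwarzian derivative. So Lemmas~\ref{l:dist} and~\ref{l:V}, Section~\ref{s:exist}, the finiteness of $\mu(W)$ and Lemma~\ref{l:green} are unchanged. Lemma~\ref{l:ratio} and \eqref{e:U} hold for the left branches.

The only difference is that every right branch acts as a good branch of order $1$. Hence the right branches contribute $O(1)$ to \eqref{e:PF} near $c$, and $h$ is bounded just to the right of $c$. The proof of Proposition~\ref{p:c}, with $N=N_0$, shows that $M_{\{0\}}$ is of type $\alpha$, while $M_{\{1\}}(u)=O(e^{-u})$. Thus \eqref{e:S} holds for $E=\{1\}$, and $S_{\{0\}}(u)=O(e^{-u})$. So $S$ is still of type $\alpha$ and \eqref{e:tail} still holds. Section~\ref{s:cor} now applies as written.
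\end{proof}

\subsection{The non-superattracting case}
If $\chi\ge0$ and $\ell_{\max}>1$, then Proposition~\ref{p:c} and H\"older's inequality show that $h\notin L^q$ for all $q>1$. For $\ell_{\max}=1$ we have the following criterion. Recall that $r=r_{\max}$.

\begin{theorem}\label{t:Lq}
Suppose that $\chi>0$ and $\ell_{\max}=1$. Let $1<q<\infty$ and $t=1-1/q$. In the borderline case $\spr\mathsf B(rt)=1$, assume also that each $DT_b$ is H\"older continuous on $I_0$ and on $I_1$. Then $h\in L^q$ if and only if
\[rt<1,\qquad\spr\mathsf A(t)<1\qquad\text{and}\qquad\spr\mathsf B(rt)<1.\]
\end{theorem}

If all maps expand at the boundary and the bad maps are differentiable at $c$, the criterion reads
\[rt<1\qquad\text{and}\qquad\sum_bp_b|DT_b(c)|^{-rt}<1.\]
This answers the last question of \cite{HKRVZ}, where the case $\sum_bp_b|DT_b(c)|^{-1}<1$ was settled. A sum of the same form appears in the upper bounds on the density in \cite{Zee}.

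\begin{proof}
If the three inequalities hold, then \eqref{e:cond} holds for some $s>t$. Proposition~\ref{p:mom} and \eqref{e:harnack} give $h\le C\delta^{s-1}$. As $(1-s)q<1$, we get $h\in L^q$.

Conversely, let $h\in L^q$. H\"older's inequality gives $\mu(\delta<\varepsilon)=o(\varepsilon^t)$. For a good map of order $r$, stationarity then gives
\[p_g\,\mu(|x-c|<\varepsilon)\le\mu(\delta<C\varepsilon^r)=o(\varepsilon^{rt}).\]
Since $h$ is bounded away from zero, $rt<1$. The two estimates also show that any function $f\ge0$ with $f\le C\delta^{-t}$ or $f\le C|x-c|^{-rt}$ satisfies $N\mu(f>N)\to0$ as $N\to\infty$.

We claim that for such a function, $Qf\ge f$ implies $Qf=f$ almost everywhere. Let $A_N=\{\max_jf\circ T_j>N\}$. The function $Q(f\wedge N)-f\wedge N$ has $\mu$-integral zero. It equals $Qf-f$ outside $A_N$ and is at least $-N$ on $A_N$. Hence
\[\int_{X\setminus A_N}(Qf-f)\,d\mu\le N\mu(A_N)\le\frac{N\mu(f>N)}{\min_jp_j}\to0,\]
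which proves the claim.

Suppose that $\spr\mathsf A(t)\ge1$. Let $t_0\in(0,t]$ be the least positive number with $\spr\mathsf A(t_0)=1$, and let $s\in(0,t_0)$. Choose a non-zero vector $a\ge0$ with $\mathsf A(t_0)a=a$, and a positive vector $a'$ with $\mathsf A(s)a'<a'$. Put $\phi=f_{a,t_0}-Lf_{a',s}$. By \eqref{e:Q},
\[Q\phi-\phi\ge C^{-1}L\delta^{-s}-C\delta^{1-t_0}>0\]
on a neighbourhood of $\{0,1\}$ that does not depend on $L\ge1$. For large $L$, the set $\{\phi>0\}$ is a non-empty open subset of this neighbourhood. Then $f=\phi^+$ satisfies $Qf\ge f$, with strict inequality on $\{\phi>0\}$. This contradicts the claim.

Suppose that $\spr\mathsf B(rt)=1$. By the H\"older assumption, the term $o(1)$ in \eqref{e:Q} is $O(|x-c|^\eta)$ for some $\eta>0$. The previous argument applies near $c$ with $\mathsf B$, $f^c$ and $Q_B$, taking $t_0\le rt$ and $t_0-s<\eta$. Since $Qf\ge Q_Bf$ for $f\ge0$, we again reach a contradiction.

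Finally, suppose that $\spr\mathsf B(rt)>1$, and let $a\ge0$ be an eigenvector for the spectral radius. For large $L$, \eqref{e:Q} shows that $f=(f^c_{a,rt}-L)^+$ satisfies $Qf\ge Q_Bf^c_{a,rt}-L>f$ on the non-empty open set $\{f>0\}$. This contradicts the claim as well.
\end{proof}

\subsection{Final remarks}
Proposition~\ref{p:R} does not require $\theta<1$. It therefore also gives the tail of the return time when $\chi>0$ and $\mu$ is infinite, which is the usual input for limit theorems in infinite ergodic theory. In view of Corollary~\ref{c:log}, we expect semistable rather than stable laws for the two logistic maps when $\alpha<2$.

\medskip
For $\chi=0$ we have shown that $\mu$ exists and is infinite, but we have not determined the order of $h$ at the endpoints. Our arguments also rely throughout on the sign of the Schwarzian derivative and on the branches being full. The question raised in \cite{HKRVZ} about good maps with non-full branches remains open.

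\end{document}
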